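# A short proof of Andreatta's theorem on Moishezon manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreatta bounded from below the dimension of a smooth center whose blow-up makes a non-projective Moishezon manifold projective, when the relative Picard group is $\mathbf Z$ and the canonical bundle is relatively big. He also determined the extreme cases. We give a short proof of this theorem by working on the center itself. Both bounds come from a single extremal rational curve, and one direct argument settles both equality cases. No contraction is constructed, and no classification theorem or characterization of projective space is assumed.

**Résumé.** Nous donnons une preuve courte d'un théorème d'Andreatta sur le centre d'un éclatement qui rend projective une variété de Moishezon. Elle n'utilise ni contraction extrémale ni théorème de classification.

&nbsp;

A compact complex manifold is *Moishezon* if it is bimeromorphic to a projective one. Let $X$ be a non-projective Moishezon manifold of dimension $n$. Let $Y\subset X$ be a connected submanifold of dimension $m$ such that the blow-up $\pi:\tilde X\to X$ along $Y$ is a projective manifold.

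Following [An], we suppose given a morphism $\rho:X\to X'$ onto a projective variety such that $\rho(Y)$ is a point, $\mathrm{Pic}(X/X')=\mathbf Z$ and $K_X$ is $\rho$-big. The basic case is that of a constant $\rho$, where $\mathrm{Pic}(X)=\mathbf Z$ and $K_X$ is big. Our aim is a new proof of the main result of [An].

**Theorem 1** (Andreatta). *In this situation $2m\ge n-1$, with equality exactly when $Y\simeq\mathbf P^m$, $N_{Y/X}\simeq\mathcal O(-1)^{\oplus(m+1)}$ and $K_X$ is $\rho$-nef.*

*When $K_X$ fails to be $\rho$-nef one has $2m\ge n$, with equality exactly when $Y\simeq\mathbf P^m$ and $N_{Y/X}\simeq\mathcal O(-1)^{\oplus m}$.*

Both bounds are sharp by Examples 1 and 2 of [An].

Two conventions are implicit in [An]. The first is that $X$ is not projective; otherwise $Y$ could be a point. The second concerns the term $\rho$-big, which means big on a general fiber. For generically finite $\rho$ this condition is empty. It must then be read as it is used in [An, (1.2.1)]: $K_X$ is a positive multiple of the positive generator of $\mathrm{Pic}(X/X')$; see (1.4). The following example shows that the empty reading is not possible.

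**Example.** Kawamata [Ka] constructed a smooth projective fourfold with an elementary contraction $V\to X'$ whose exceptional locus consists of two or more disjoint planes with normal bundle $\mathcal O(-1)^{\oplus2}$. Blow up one of the planes, and contract the exceptional divisor $\mathbf P^2\times\mathbf P^1$ onto $Y=\mathbf P^1$ by [Na]. This gives a manifold $X$, birational over $X'$, with $\mathrm{Pic}(X/X')=\mathbf Z$ and with projective blow-up along $Y$. The degree of $K_X$ is $1$ on $Y$ and $-1$ on a line in another of the planes. So no line bundle is positive on both curves, and $X$ is not projective. Yet $2m=2<n-1$.

The two equality cases of Theorem 1 will be instances of the same statement.

**Theorem 2.** *Let $Y$ be a projective manifold of dimension $m$ and $R$ an extremal ray of $\overline{NE}(Y)$. Let $\mathcal E$ be a vector bundle of rank $r\ge1$ which is ample on every rational curve with class in $R$. If one such curve $\Gamma$ satisfies*
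$$\det\mathcal E\cdot\Gamma=r,\qquad -K_Y\cdot\Gamma=m+1,$$
*then $Y\simeq\mathbf P^m$ and $\mathcal E\simeq\mathcal O(1)^{\oplus r}$.*

**Remark 1.** For constant $\rho$ the bound $2m\ge n$, together with its equality case for $n=4$, is due to Bonavero [Bo]. The proof in [An] constructs an extremal contraction of $\tilde X$, in two different ways according to whether $K_X$ is nef. The nef case rests on Peternell's classification [Pe2]. The other case rests on Wiśniewski's inequality [Wi], on the structure theorem for contractions in [A-W1], and on Lazarsfeld's theorem on smooth images of $\mathbf P^m$ [La]. The related results of Bonavero and Takayama [B-T] follow the same method. Today one could also recognize $\mathbf P^m$ by the theorem of Cho, Miyaoka and Shepherd-Barron [C-M-S].

We use none of these results, nor the contraction theorem. Our tools are Kodaira vanishing and the classical facts (1.1)–(1.3).

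**Remark 2.** No novelty is claimed for the statement of Theorem 2. It is a variant of a conjecture of Mukai proved in [Fu], [Pe1] and [Y-Z], and the comparison of the rank of a bundle with the length of a ray goes back to that circle of papers.

Our proof also draws on the following ideas, although it does not assume the results. The splitting of $\mathcal E$ is a special case of [A-W2, Proposition 1.2], from which we take the idea of pulling back to a family of curves through a point. The passage from a proper trivializing cover to an étale one is known for vector bundles [B-S]. The Hilbert polynomial computation at the end is that of Kobayashi and Ochiai [K-O].

## 1. Some definitions and standard facts.

Curves are irreducible and compact, and $\equiv$ denotes numerical equivalence. We write $\equiv_\rho$ for equality of degrees on all curves contracted by $\rho$. A bundle is *ample on* a rational curve if its pull-back to the normalization is $\bigoplus\mathcal O(a_i)$ with all $a_i\ge1$. Projective bundles parametrize rank one quotients.

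On a projective manifold $Y$ the closed cone of curves $\overline{NE}(Y)$ is the convex hull of its extremal rays. By Kleiman's criterion, a $\mathbf Q$-divisor positive on all of these rays is ample.

**Proposition (1.1)** (cone theorem, [Mor]). *An extremal ray of $\overline{NE}(Y)$ on which $K_Y$ is negative contains the class of a rational curve $\Gamma$ with $-K_Y\cdot\Gamma\le\dim Y+1$.*

The next statement is Mori's deformation count combined with bend-and-break; see [Ko2, II.2.12, II.2.14, IV.2.6].

**Proposition (1.2).** *Let $\Gamma$ be a rational curve on a projective manifold $Y$ whose numerical class is not a sum of two or more classes of rational curves, and let $y\in\Gamma$. Then there are a $\mathbf P^1$-bundle $p:U\to M$ over an irreducible normal projective variety, a section $S\subset U$, and a morphism $e:U\to Y$ with $e(S)=y$, such that every fiber of $p$ maps birationally onto a curve numerically equivalent to $\Gamma$ and*
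$$\dim e(U)\ge -K_Y\cdot\Gamma-1.$$

**Proposition (1.3)** (Nakai–Moishezon criterion, [Moi], [Ko1, 3.11]). *A line bundle $D$ on a Moishezon manifold is ample if $D^{\dim V}\cdot V>0$ for every irreducible subvariety $V$ of positive dimension.*

Return to the situation of Theorem 1. Put $r=n-m$ and $\mathcal E=N^*_{Y/X}$. Since $X$ is not projective, $r\ge2$. The exceptional divisor of $\pi$ is $E=\mathbf P(\mathcal E)$, and $-E|_E$ is its tautological class.

We have $\mathrm{Pic}(\tilde X)=\pi^*\mathrm{Pic}(X)\oplus\mathbf ZE$. Rescaling an ample class therefore gives an ample $\mathbf Q$-divisor
$$A=\pi^*D-E,\qquad D\in\mathrm{Pic}(X)\otimes\mathbf Q .$$
For a curve $C\not\subset Y$ with strict transform $\tilde C$,
$$D\cdot C=(A+E)\cdot\tilde C>0. \tag{1}$$

**Remark (1.4).** The assumptions on $\mathrm{Pic}(X/X')$ and $K_X$ will be used only through the relation
$$K_X\equiv_\rho cD\quad\text{for some rational } c\ge0. \tag{2}$$

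Suppose first that $\dim X'<n$. Take a general complete intersection curve in a component of a general fiber of $\rho\circ\pi$. Its image $C\not\subset Y$ is contracted by $\rho$, and $K_X\cdot C>0$ by bigness. Since $\mathrm{Pic}(X/X')=\mathbf Z$, (1) gives (2) with $c>0$.

In general, call a generator of $\mathrm{Pic}(X/X')$ *positive* if, for some choice of $A$, the class $D$ is $\rho$-numerically a positive multiple of it. If $\rho$ contracts a curve not contained in $Y$, then by (1) this is the generator of positive degree on all such curves, as in [An, (1.2.1)]. For generically finite $\rho$, the convention of the introduction is thus exactly (2) with $c>0$.

## 2. Proof of Theorems 1 and 2.

We begin with Theorem 1, using Theorem 2 for the equality cases.

**Claim (a).** *The class $H=\det\mathcal E+rD|_Y$ is ample on $Y$. In particular $Y$ is projective.*

**Proof.** This is the usual ampleness of the determinant of an ample $\mathbf Q$-twisted bundle. For $k$ large and divisible, $H^0(E,kA)$ surjects onto the sections of $kA$ on every fiber of $E\to Y$, and every fiber is cut out by the sections vanishing on it. Hence $S^k\mathcal E\otimes\mathcal O_Y(kD)$ is globally generated and defines an injective morphism from $Y$ to a Grassmannian. Its determinant is therefore ample, and it is a positive multiple of $H$. ∎

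**Claim (b).** *We have $m>0$, and $D|_Y$ is not ample.*

**Proof.** Suppose that $Y$ is a point or that $D|_Y$ is ample. Then $\pi^*D$ is nef, by (1). Let $V\subset X$ be irreducible of dimension $d>0$. If $V\subset Y$, then $D^d\cdot V>0$ by assumption. Otherwise $E$ restricts to an effective divisor on the strict transform $\tilde V$, so
$$D^d\cdot V=A^d\cdot\tilde V+\sum_{i=0}^{d-1}(\pi^*D)^i\cdot A^{d-1-i}\cdot E\cdot\tilde V>0 .$$
By (1.3) $X$ is projective, a contradiction. ∎

Set $\varepsilon=0$ if $K_X$ is $\rho$-nef, and $\varepsilon=1$ otherwise. We choose an extremal ray $R$ of $\overline{NE}(Y)$ such that
$$D\cdot R\le0,\qquad\text{and}\qquad K_X\cdot R<0\ \text{ if }\varepsilon=1 .$$
For $\varepsilon=0$ such a ray exists by Claim (b) and Kleiman's criterion. For $\varepsilon=1$, take a curve $C$ contracted by $\rho$ with $K_X\cdot C<0$. By (2) we have $c>0$ and $D\cdot C<0$, so $C\subset Y$ by (1). Hence $D$ is negative on some extremal ray of $\overline{NE}(Y)$, and so is $K_X|_Y\equiv cD|_Y$.

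The bundle $\mathcal E$ is ample on every rational curve $C$ with class in $R$. Indeed, a summand $\mathcal O(a)$ of its pull-back to $\mathbf P^1$ is a quotient, and so defines a lifting $\mathbf P^1\to E$. The degree of $A$ on this lifting is $a+D\cdot C$. It is positive, and $D\cdot C\le0$, so $a\ge1$.

By adjunction and (2),
$$-K_Y=\det\mathcal E-K_X|_Y\equiv H-(r+c)D|_Y ,$$
which is positive on $R$ by Claim (a). So (1.1) gives a rational curve $\Gamma$ in $R$ with
$$m+1\ \ge\ -K_Y\cdot\Gamma\ =\ \det\mathcal E\cdot\Gamma-K_X\cdot\Gamma\ \ge\ r+\varepsilon . \tag{3}$$
Since $r=n-m$, this says $2m\ge n-1+\varepsilon$, which proves both inequalities.

If $2m=n-1$, then $\varepsilon=0$, so $K_X$ is $\rho$-nef, and the two ends of (3) are equal. They are also equal if $\varepsilon=1$ and $2m=n$. In either case $\det\mathcal E\cdot\Gamma=r$ and $-K_Y\cdot\Gamma=m+1$. Theorem 2 then gives $Y\simeq\mathbf P^m$ and $N_{Y/X}\simeq\mathcal O(-1)^{\oplus r}$, with $r=m+1-\varepsilon$. The converse implications follow from $n=m+\operatorname{rk}N_{Y/X}$. This proves Theorem 1. ∎

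&nbsp;

We turn to Theorem 2. Call *line* any rational curve numerically equivalent to $\Gamma$. On the normalization of a line, $\mathcal E$ is ample of degree $r$, hence isomorphic to $\mathcal O(1)^{\oplus r}$.

The class of a line is not a sum of two or more classes of rational curves. Indeed, each summand would lie in the extremal ray $R$, and so would have degree at least $r$ against $\det\mathcal E$. Thus (1.2) applies to any point $y$ of any line. It gives a family $e:U\to Y$, which is surjective because $-K_Y\cdot\Gamma-1=m$. It follows that every point lies on a line, and then that
$$\text{for every } y\in Y,\text{ the lines through } y\text{ cover } Y. \tag{4}$$
Fix one such family $p:U\to M$, with its section $S$ and its morphism $e$.

**Claim (c).** *The manifold $Y$ is Fano of Picard number one, and $\mathbf P(e^*\mathcal E)$ is a trivial bundle over $U$.*

**Proof.** A vector bundle on $U$ which is trivial on all fibers of $p$ is pulled back from $M$. If it is also trivial on $S$, it is therefore trivial. Note that every bundle pulled back by $e$ is trivial on $S$, because $e(S)$ is a point.

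In particular, a line bundle on $Y$ of degree zero on $\Gamma$ becomes trivial on $U$. Since $e$ is surjective, it is numerically trivial. So $Y$ has Picard number one, and $-K_Y$ is ample since it is positive on $\Gamma$.

Next, twist $\mathcal O_U(S)$ by a line bundle from $M$ to obtain a line bundle $\Lambda$ which is trivial on $S$ and has degree one on the fibers. Then $e^*\mathcal E\otimes\Lambda^{-1}$ is trivial on $S$ and on the fibers, hence trivial. ∎

**Claim (d).** *There is a line bundle $L$ on $Y$ with $\mathcal E\simeq L^{\oplus r}$.*

**Proof.** Let $G=PGL_r(\mathbf C)$, and let $P\to Y$ be the principal $G$-bundle of frames of $\mathbf P(\mathcal E)$. We must find a section of $P$. By Claim (c), $e$ lifts to a morphism $U\to P$. Its image $Z$ is a compact irreducible subvariety mapping onto $Y$. We show that $Z$ is a section.

The variety $G$ is affine, so its compact subvarieties are finite. Hence $Z\to Y$ is finite. For the same reason the morphism
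$$Z\times_YZ\to G,\qquad (z,zg)\mapsto g,$$
has finite image $\Sigma$.

Around any point of $Z$, choose an analytic neighborhood in $P$ of the form $W\times B$, with $W\subset Y$ and $B\subset G$ open and $B^{-1}B\cap\Sigma=\{1\}$. Then the projection $Z\cap(W\times B)\to W$ is injective. An injective holomorphic map from a reduced space of pure dimension $m$ to an $m$-dimensional manifold is an open embedding [G-R, Ch. 8, §4]. So $Z\to Y$ is étale.

Now $Z$ and $Y$ are connected Fano manifolds, so $\chi(\mathcal O_Z)=\chi(\mathcal O_Y)=1$ by Kodaira vanishing. On the other hand $\chi(\mathcal O_Z)=\deg(Z/Y)\,\chi(\mathcal O_Y)$ by Riemann–Roch. The degree is therefore one. ∎

We have $L\cdot\Gamma=1$, so by Claim (c) $L$ is ample and $-K_Y\equiv(m+1)L$. By Kodaira vanishing, $\chi(jL)=h^0(jL)$ for $j\ge-m$. The polynomial $\chi(jL)$, of degree at most $m$, thus vanishes at $j=-1,\dots,-m$ and equals $1$ at $j=0$. Hence it is $\binom{j+m}{m}$, and $h^0(L)=m+1$.

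Let $y\in Y$ be any point. A section of $L$ vanishing to order at least two at $y$ vanishes on every line through $y$, since $L$ has degree one there. By (4) the section is zero. So the map
$$H^0(Y,L)\to L\otimes\mathcal O_Y/\mathfrak m_y^2$$
is injective, and it is bijective because both sides have dimension $m+1$.

Therefore $|L|$ has no base points and defines an étale morphism $Y\to\mathbf P^m$. This is an isomorphism, since $\mathbf P^m$ is simply connected. It identifies $L$ with $\mathcal O(1)$, and Theorem 2 follows from Claim (d). ∎

## 3. Some remarks on the scope of the proof.

**Remark (3.1).** The proof allows $c=0$ in (2). So the first part of Theorem 1 holds whenever $K_X\equiv_\rho0$, with no condition on the Picard group. This includes Example 1 of [An].

If $K_X$ is $\rho$-nef and $\mathrm{Pic}(X/X')=\mathbf Z$, bigness is not needed under any reading. Either $K_X\equiv_\rho0$, or we obtain (2) on replacing $D$ by $D+tK_X+\rho^*H'$, with $t\gg0$ and $H'$ sufficiently ample on $X'$.

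**Remark (3.2).** Let $\mathcal E$ be an ample bundle of rank $r$ on a projective manifold $F$ of positive dimension, with $K_F+\det\mathcal E\equiv0$. Then (1.1) gives $\dim F\ge r-1$, and in case of equality Theorem 2 gives $(F,\mathcal E)\simeq(\mathbf P^{r-1},\mathcal O(1)^{\oplus r})$. This is the conjecture of Mukai mentioned in Remark 2, and it is what parts (a.i) and (a.ii) of [An, Theorem 2] take from [Pe2]. The remaining assertions of Theorems 2 and 3 of [An] describe the auxiliary contractions of $\tilde X$. Our argument does not pass through those contractions, and we do not reprove their description.
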